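# Convergent Dunham expansions: a characterization of the generalized Morse and Pöschl–Teller potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all meromorphic potentials whose Dunham expansion (the all-order WKB expansion of the levels in a nondegenerate well) converges. They are the generalized Morse and Pöschl–Teller potentials, with complex parameters, and their Morse, Kratzer, harmonic and radial oscillator limits. For every other meromorphic potential, whatever its growth, the WKB series diverges factorially at almost every energy near the bottom of the well. In particular, a meromorphic potential whose levels obey any algebraic relation between the energy, the quantum number and Planck's constant belongs to the factorizable families of Infeld and Hull. No ladder operators, shape invariance or special functions are assumed. We also determine the potentials for which convergence survives the addition of a centrifugal term.

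## 1 Introduction

The vibrational levels of a diatomic molecule are customarily described by Dunham's expansion [1]. For the operator $-\hbar^2d^2/dx^2+V(x)$, with energies measured from a nondegenerate minimum, it reads
$$E_n\sim F\big(\hbar(n+\tfrac12),\hbar\big),\qquad F(J,\hbar)=\sum_{j,k\ge0}F_{jk}J^j\hbar^{2k}.\tag{1.1}$$
The formal series $F$ is also called the quantum Birkhoff normal form of the well. It terminates for the Morse potential. For the generalized Morse potential (GMP) of Deng and Fan [2] it has terms of all orders and can still be summed. Del Sol Mesa, Quesne and Smirnov [3] traced the solvability of the GMP to an $so(2,2)$ algebra, which it shares with the Pöschl–Teller potential (PTP). They were guided by the expectation, familiar from the factorization method [4], that an exact solution reflects a symmetry. This raises the question whether a potential outside the factorizable families can have a convergent formula for its levels.

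Bender, Olaussen and Wang [5] summed the WKB series for $-V_0/\cosh^2x$. Barclay [6] extended this to two classes of potentials $V=f^2$. With $y=x-x_0$, the meromorphic members of these classes are
$$f=A+\frac{B}{e^{\kappa y}-1},\qquad f=A+Be^{\kappa y},\qquad f=A+\frac By,\qquad f=Ay,\tag{1.2}$$
$$f=A\tanh\kappa y+B\coth\kappa y,\qquad f=Ay+\frac By.\tag{1.3}$$
The first line gives the GMP and the Morse, Kratzer and harmonic potentials. The second gives the PTP and the radial oscillator. Since the constants may be complex, the Eckart, Rosen–Morse and Scarf potentials are included. Barclay found that their higher WKB corrections are independent of the energy, and left open whether other potentials have this property.

In the opposite direction, divergence is expected to be generic, and it has been studied in detail for particular potentials, mostly polynomial [7, 8]. General results give factorial upper bounds [9] and resurgence properties [10]. They do not decide whether a given series diverges, because the contributions of different complex trajectories may cancel. To our knowledge, no converse to Barclay's result has been available, even for rational potentials.

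Here we prove the converse for all potentials meromorphic in the plane. The idea is to continue the action along a complex path that leaves the well and later returns to the energy of its bottom. The well then produces the divergent Stirling series. We show that only exact copies of the well can cancel this series. The potential must therefore have a group of symmetries acting transitively on its zeros, and this leads to (1.2) and (1.3).

We borrow three ingredients: the reduction of merging turning points to the Weber equation [11, 12], the recovery of a well from two WKB coefficients [13], and Wiman–Valiron theory in a tract [14]. Grouping the poles of WKB periods into derivatives of the Stirling series is also familiar from double-well calculations; see for instance [15].

Section 2 states the theorem and proves its easier parts. In section 3 we obtain a necessary condition for convergence, and in section 4 we deduce the classification from it. Section 5 gives consequences for exact spectra and rotating molecules. Two local lemmas are proved in the appendix.

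## 2 The Dunham expansion

Throughout, $V$ is meromorphic in $\mathbb C$, independent of $\hbar$, and satisfies $V(0)=V'(0)=0\ne V''(0)$. It need not be real. Let $s$ be a branch of $\sqrt V$ near $0$. Fix $\varepsilon>0$ so small that $s$ maps the component $D\ni0$ of $\{|V|<\varepsilon\}$ conformally onto the disc $|s|^2<\varepsilon$.

Put $Q=V-E$. The equation $\hbar^2\psi''=Q\psi$ has the formal solutions $P^{-1/2}\exp(\pm\hbar^{-1}\int P\,dx)$, where $P=\sum_k\hbar^{2k}P_k$ is determined by
$$P^2=Q+\frac{\hbar^2}2\Big(\frac{P''}P-\frac32\frac{P'^2}{P^2}\Big).\tag{2.1}$$
Thus
$$P_0=\sqrt Q,\qquad P_1=\frac{V'^2}{32\,Q^{5/2}}+\Big(\frac{V'}{8\,Q^{3/2}}\Big)'.\tag{2.2}$$
In general $P_k$ is a linear combination, with universal coefficients, of the monomials
$$Q^{1/2-k-l}\,V^{(n_1)}\cdots V^{(n_l)},\qquad n_i\ge1,\quad \textstyle\sum n_i=2k.\tag{2.3}$$

The *action* of the well is
$$a(E,\hbar)=\sum_k\hbar^{2k}a_k(E)=-\frac1{2\pi i}\oint P\,dx,\qquad P_0=s\sqrt{1-E/V},\tag{2.4}$$
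where the contour is a circle $|s|=\text{const}$ with $|E|<|s|^2<\varepsilon$. The $a_k$ are holomorphic for $|E|<\varepsilon$, and
$$a_0=\alpha E+O(E^2),\qquad \alpha=1/(2s'(0)).$$
We decrease $\varepsilon$ so that $a_0/E$ has no zero in this disc. An action is attached in the same way to any double zero of $V$, together with a branch of $\sqrt V$ there.

Dunham's quantization condition is $a(E,\hbar)=\hbar(n+\frac12)$, and $E=F(J,\hbar)$ is the formal solution of $a(E,\hbar)=J$. By the implicit function theorem, $F$ converges near the origin if and only if $a$ does.

The following standard estimate is proved in the appendix.

**Lemma 1.** *If $Q$ is holomorphic and $0<m\le|Q|\le M$ on the disc of radius $\rho$ about $x$, then $|P_k(x)|\le C^{k+1}(2k)!$, where $C$ depends only on $\rho,m,M$.*

We call a sequence of holomorphic functions $g_k$ *subfactorial* if $(|g_k|/(2k)!)^{1/k}\to0$ locally uniformly. Contour integrals of the $P_k$, and their $E$-derivatives, locally obey the bound of Lemma 1. For such sequences, the three circles theorem shows that the property of being subfactorial is preserved by analytic continuation in $E$.

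**Theorem.** *The following conditions are equivalent.*

1. *The Dunham expansion $F(J,\hbar)$ converges near $(0,0)$.*
2. *The sequence $da_k/dE$ is subfactorial.*
3. *$V=f^2$, with $f$ of one of the forms (1.2), (1.3) and $A,B,\kappa,x_0\in\mathbb C$.*

*If they fail, then for almost every $E$ in the disc $|E|<\varepsilon$,*
$$\limsup_{k\to\infty}\big(|a_k(E)|/(2k)!\big)^{1/k}>0.\tag{2.5}$$

Clearly 1 implies 2. If 2 fails, the subharmonic functions $k^{-1}\log(|a_k|/(2k)!)$ are locally uniformly bounded above and do not tend locally uniformly to $-\infty$. A subsequence therefore converges in $L^1_{\rm loc}$ [16, Theorem 4.1.9], and a further subsequence has a finite limit almost everywhere. This gives (2.5).

That 3 implies 1 is Barclay's result, and a residue calculation recovers it. In (1.3) we may assume $AB\neq0$, since otherwise we are in (1.2). Then $f$ is a rational function of $y$ or of an exponential of $y$, of degree $d=1$ in (1.2) and $d=2$ in (1.3). When $d=2$, its two zeros are exchanged by $y\mapsto-y$, which preserves $f\,dx$. Hence $d\cdot a$ is the sum of the residues of $P\,dx$ on the sphere, outside small discs about the zeros of $f$.

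By (2.3), the forms $P_k\,dx$ with $k\ge1$ are regular at the points corresponding to $x=\infty$. At a finite pole of $f$ with residue $r$, each $P_k$ has at most a simple pole, and (2.1) shows that the residue of $P$ has square $r^2+\hbar^2/4$. Therefore
$$a(E,\hbar)=a_0(E)+\frac1d\sum_{\text{finite poles}}r\Big(\sqrt{1+\hbar^2/4r^2}-1\Big),\tag{2.6}$$
which converges. For example, the GMP $V=K\,[1-b/(e^x-1)]^2$ has
$$a=\sqrt{K(1+b)^2-E}-\sqrt{K-E}-\sqrt{Kb^2+\hbar^2/4},$$
in agreement with the spectrum in [3].

It remains to prove that 2 implies 3. We shall need the fact that the action determines the well, which goes back to Colin de Verdière and Guillemin [13].

**Lemma 2.** *Suppose that a double zero $p$ of $V$, with a branch $\tilde s$ of $\sqrt V$, has the same $a_0$ and $a_1$ as the origin. Then $\tilde s'(p)=s'(0)$, and either $V(p+x)\equiv V(x)$ or $V(p-x)\equiv V(x)$.*

*Proof.* The first assertion follows by comparing $\alpha$. Write $x=X(s)$, and split $X'$ into its even and odd parts $\xi_{\rm e}$ and $\xi_{\rm o}$. By (2.2), $a_0$ and $a_1$ are constant multiples of
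$$\oint(s^2-E)^{1/2}X'(s)\,ds\qquad\text{and}\qquad\oint\frac{s^2\,ds}{(s^2-E)^{5/2}X'(s)}.$$
On expanding in $E$, the first integral determines $\xi_{\rm e}$. The second determines the even part of $1/X'$, apart from the constant term $1/\xi_{\rm e}(0)$, which is already known. This even part equals $\xi_{\rm e}/(\xi_{\rm e}^2-\xi_{\rm o}^2)$, so $\xi_{\rm o}$ is determined up to sign. Hence the inverse of $\tilde s$ is $p+X(s)$ or $p-X(-s)$. ∎

## 3 Connections with complex turning points and the Weber equation

From now on we assume condition 2.

A simple turning point is a simple zero of $Q$. Near it, $P_k$ has an expansion in half-odd powers of the local coordinate, and a unique primitive of the same form. We use this primitive to define integrals that end at the turning point. Equivalently, such an integral is half the integral along a loop around the turning point, so Lemma 1 applies to it.

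We follow the two turning points of the well simultaneously. Consider the analytic curve $\{V(x_+)=V(x_-)\}\subset\mathbb C^2$, where $V$ is regarded as a map to the Riemann sphere. Let $Z$ be the normalization of its irreducible component containing the branch $s(x_-)=-s(x_+)$ in $D\times D$. Then $Z$ is a connected Riemann surface, symmetric under the exchange of $x_+$ and $x_-$. Let $o\in Z$ be the point $(0,0)$ of that branch, and put
$$v=V(x_+)=V(x_-),\qquad Z'=\{z\in Z:\ v\ne0,\infty,\ \ V'(x_\pm)\neq0\}.$$
The complement of $Z'$ is discrete, and $v$ is a local coordinate on $Z'$.

Let $\lambda$ be a path that starts at $o$, otherwise lies in $Z'$, and ends at a point where $v=E$. We call $\lambda$ *admissible* if $v\ne E$ before the end point. Its period is
$$I(\lambda)=\sum_k\hbar^{2k}I_k=\int_{x_+\circ\lambda}P\,dx-\int_{x_-\circ\lambda}P\,dx,\tag{3.1}$$
with the same continuous branch of $\sqrt{v-E}$ in both integrals. The $I_k$ are holomorphic germs in $E$.

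**Lemma 3.** *For every admissible path, the sequence $dI_k/dE$ is subfactorial.*

*Proof.* After a deformation that does not change (3.1), we may assume that $v\circ\lambda$ is a polygonal line whose only self-intersections are transversal double points. Let $\lambda_t$ be the part of $\lambda$ up to time $t$. It is admissible except at the finitely many times when $v\circ\lambda$ crosses an earlier part of itself. For small $t$ we have $I(\lambda_t)=\pm\pi i\,a$. Between crossing times, the germs $I(\lambda_t)$ are analytic continuations of one another.

Suppose that $v(\lambda(t_1))=v(\lambda(t_0))$ with $t_0<t_1$, and that the assertion holds before time $t_1$. Modify $\lambda_{t_1}$ so that it passes to the left or to the right of $\lambda(t_0)$. This gives two admissible paths $\lambda^L$ and $\lambda^R$. One of their periods is the continuation of $I(\lambda_t)$ from $t<t_1$, and the other is the continuation from $t>t_1$. Beyond $\lambda(t_0)$ the two paths carry opposite branches of $\sqrt{v-E}$. We thus have the Picard–Lefschetz type relation
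$$I(\lambda^L)+I(\lambda^R)=2I(\lambda_{t_0}).$$
Since $\lambda_{t_0}$ is admissible, the assertion persists past $t_1$. ∎

Next we describe the singularity that a double zero of $V$ produces in a period. With $B_{2j}$ the Bernoulli numbers, put
$$\beta_j=\frac{(2^{1-2j}-1)B_{2j}}{2j(2j-1)},\qquad \Phi(u)=\sum_{j\ge1}\beta_ju^{1-2j},\qquad G(a)=a\log a+\hbar\,\Phi(a/\hbar).\tag{3.2}$$
Here $\Phi$ is the Stirling series of $\log\Gamma(u+\frac12)$. We expand $G(a(E,\hbar))$ in powers of $\hbar^2$. The coefficient of $\hbar^{2k}$ is $a_k\log E$ plus a function that is holomorphic in the disc apart from a pole at $0$.

**Lemma 4.** *Let $b\in D$ and $0<|E|<|V(b)|$. Integrate along any path in $D$ from a turning point to $b$, avoiding the turning points otherwise, with $P_0(b)=s(b)\sqrt{1-E/V(b)}$. Then*
$$\int P\,dx=\tfrac12G(a)+\sum_k\hbar^{2k}R_k(E),\tag{3.3}$$
*where each $R_k$ is holomorphic in the whole disc $|E|<|V(b)|$. The same holds near any double zero of $V$, with its own action.*

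The proof is in the appendix.

Other ways of approaching the value $V=0$ produce weaker singularities. We call a sequence $x_j$ with $0\neq E_j=V(x_j)\to0$ *wide* if there are numbers $\delta_j$ and holomorphic functions $\varphi_j$ on $|w|<8$ such that
$$\varphi_j(0)=0,\qquad V\big(x_j+\delta_j\varphi_j(w)\big)=E_je^w,\qquad E_j/\delta_j^2\to0,\tag{3.4}$$
and $\varphi_j$ converges locally uniformly to a function $\varphi$ whose derivative has no zeros. There are three elementary examples:

- The $x_j$ tend to a zero $p$ of order $m\ge3$. Here $\delta_j=x_j-p$ and $\varphi=e^{w/m}-1$.
- The $x_j$ tend to $\infty$, where $V$ has a zero of order $m$. Here $\delta_j=x_j$ and $\varphi=e^{-w/m}-1$.
- $V$ is a function of $e^{\kappa x}$ with a zero of order $m$ at $e^{\kappa x}=0$, and $e^{\kappa x_j}\to0$. Here $\delta_j=1/(m\kappa)$ and $\varphi=w$.

Fix a point $z_0\ne o$ on the branch of $Z$ in $D\times D$ described above.

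**Proposition.** *Let $\lambda_j$ be paths in $Z'$ from $z_0$ to points $z_j$. Suppose that $E_j=v(z_j)\to0$ and that $|v|>|E_j|$ on $\lambda_j$ before its end point. Suppose also that each of the two sequences $x_\pm(z_j)$ either converges to a zero of $V$ or is wide.*

*Then both sequences converge to double zeros $p_\pm$. For large $j$, the branch of $\sqrt V$ at $p_\pm$ obtained by continuing $s$ along $x_\pm\circ\lambda_j$ has action $a$.*

*Proof.* It suffices to treat subsequences. We may thus assume that, at each end converging to a double zero, the continued branch does not depend on $j$. Denote its action by $a^+$ or $a^-$. Below, the index $c$ runs over $0$ and over those signs whose end converges to a double zero. We put $a^0=a$, $n_0=1$ and $n_\pm=-\frac12$.

*Decomposition of the period.* Fix a large $j$. Precede $\lambda_j$ by a path from $o$ to $z_0$ in $D\times D$, so as to obtain an admissible path. We continue its period along the arc $E=E_je^{i\theta}$, $0\le\theta\le2\pi$. Cut the contour in the $x$-plane into a central piece from $x_-(z_0)$ to $x_+(z_0)$, two middle pieces on which $|V|>|E_j|$, and two short final pieces. We work modulo series whose coefficients are holomorphic on $|E|\le|E_j|$.

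- Choose the branch so that $P_0=s\sqrt{1-E/V}$ at $x_+(z_0)$. Then $P_0=-s\sqrt{1-E/V}$ at $x_-(z_0)$. By Lemma 4, the central piece contributes $G(a)$.
- The middle pieces contribute nothing, and neither does a final piece near a simple zero of $V$.
- A final piece near a double zero contributes $-\frac12G(a^\pm)$. The sign is the same at both ends, because on the minus side both the orientation and the branch are reversed.
- At a wide end, take as the final piece the image under (3.4) of the segment from $w=1$ to $w=i\theta$. Rescaling $x$ by $\delta_j$ and $Q$ by $E_j$ replaces $\hbar^2$ by $\hbar^2/(E_j\delta_j^2)$. Lemma 1 applies to the rescaled equation uniformly in $j$ and $\theta$. The coefficient of $\hbar^{2k}$ is therefore at most $C_j(2k)!\,(C/|E_j\delta_j^2|)^k$ in modulus, with $C$ independent of $j$.

Consequently
$$I=\sum_cn_cG(a^c)+(\text{holomorphic terms})+(\text{wide ends}).\tag{3.5}$$

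*Extraction of the poles.* Let $\mu_{k,m}$ be the coefficient of $\hbar^{2k}E^{m+1-2k}$ in the non-logarithmic part of $\sum_cn_cG(a^c)$. It does not depend on $j$. Fix $m\ge0$, multiply the coefficient of $\hbar^{2k}$ in (3.5) by $E^{2k-1-m}$, and average over $\theta$.

For $2k>m+1$, holomorphic terms, and in particular constants, average to zero. By Lemma 3, $I_k(E)-I_k(E_j)$ is subfactorial along the arc. In the terms $a^c_k\log E$, the factors $a_k^c$ obey the bound of Lemma 1 on a fixed disc. It follows that
$$\limsup_{k\to\infty}\big(|\mu_{k,m}|/(2k)!\big)^{1/k}\le C\Big(|E_j|^2+\sum_{\text{wide ends}}|E_j/\delta_j^2|\Big),$$
with $C$ independent of $j$. Letting $j\to\infty$, we find that $(\mu_{k,m})_k$ is subfactorial for every $m$.

*Cancellation of the Stirling series.* Put $E=\hbar u$. Then $a^c/\hbar=\alpha_cu+d_c$, with $\alpha_c\ne0$ and $d_c\in\hbar\,\mathbb C[u][[\hbar]]$. Consider
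$$\sum_cn_c\Phi(a^c/\hbar)=\sum_cn_c\sum_{l\ge0}\frac{d_c^{\,l}}{l!}\,\Phi^{(l)}(\alpha_cu).\tag{3.6}$$
Its coefficient of $\hbar^m$ is a formal Laurent series in $1/u$, containing only the powers $u^{m+1-2k}$. For $k>m$ the corresponding coefficient is $\mu_{k,m}$, because at order $\hbar^{2k}$ the term $a\log a$ has a pole of order less than $k$.

Apply the Borel transformation, which sends $u^{-n-1}$ to $\zeta^n/n!$ and polynomials to zero. We have shown that it takes the coefficient of every power of $\hbar$ in (3.6) to an entire function.

Take first $m=0$. Since $|\beta_k|\sim2(2k-2)!/(2\pi)^{2k}$, the numbers $\sum_cn_c\alpha_c^{1-2k}$ decay faster than any exponential. Hence $\sum_cn_c\alpha_c/(1-z/\alpha_c^2)$ is entire. The absence of a pole at $z=\alpha^2$ means that
$$\alpha=\tfrac12\sum_{c\ne0,\ \alpha_c^2=\alpha^2}\alpha_c.$$
This is possible only if both ends converge to double zeros and $\alpha_+=\alpha_-=\alpha$.

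The Borel transform of $\Phi$ is
$$\hat\Phi(\zeta)=\frac1{2\zeta\sinh(\zeta/2)}-\frac1{\zeta^2},$$
which has a simple pole at each point $2\pi in$, $n\ne0$. Let $q_l$ be finitely many polynomials, not all zero, of maximal degree $N$, and let $q_{l,N}$ be their coefficients of $u^N$. The Borel transform of $\sum_lq_l(u)\Phi^{(l)}(u)$ is $\sum_lq_l(\partial_\zeta)[(-\zeta)^l\hat\Phi]$. It has a pole of order $N+1$ at $2\pi in$ whenever $\sum_lq_{l,N}(-2\pi in)^l\ne0$, hence for all large $n$. So it is not entire.

Applying this observation, after rescaling $u$, to each power of $\hbar$ in (3.6), we obtain $\sum_cn_cd_c^{\,l}=0$ for all $l$. The cases $l=1,2$ read
$$d_++d_-=2d_0,\qquad d_+^2+d_-^2=2d_0^2.$$
They give $d_+=d_-=d_0$, that is, $a^\pm=a$. ∎

## 4 Symmetry group associated with a convergent expansion

A transcendental potential may approach zero in a very irregular way. We first show that the Proposition can nevertheless be applied.

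**Lemma 5.** *Let $U$ be a component of $\{|V|<\varepsilon\}$ containing no zero of $V$, and let $b\in U$. Then there are a wide sequence $x_j\in U$ and paths in $U$ from $b$ to $x_j$ on which $|V|>|V(x_j)|$ before the end point.*

*Proof.* By the maximum principle for $1/V$, the set $U$ is unbounded. If its complement is bounded, then $V$ is rational and $V(\infty)=0$, so the second example of section 3 applies.

Otherwise $U$ is a direct tract of $1/V$ in the sense of [14]. Put $\ell=\log(\varepsilon/|V|)$ in $U$ and $\ell=0$ elsewhere. This is a continuous subharmonic function. Let $H(r)$ be its maximum on $|x|=r$, attained at $x_r$, and let $\nu(r)=dH/d\log r$.

Theorems 2.1 and 2.2 of [14] state that $H$ and $\nu$ tend to infinity, and that as $r\to\infty$ outside a set of finite logarithmic measure,
$$x_re^h\in U\quad\text{and}\quad V(x_re^h)=V(x_r)\,e^{-\nu h}(1+o(1)),\qquad\text{uniformly for }|h|\le\nu^{-3/4}.\tag{4.1}$$
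Since $\int^\infty\nu H^{-2}\,d\log r<\infty$, we may also assume $\nu\le H^2$. Inverting (4.1) gives (3.4), with $\delta=-x_r/\nu$ and $\varphi(w)=w$; indeed $|V(x_r)/\delta^2|\le\varepsilon e^{-H}H^4/r^2\to0$. So the $x_r$ form a wide sequence for suitable $r=r_j\to\infty$.

For large $r$, both $b$ and the point $x'$ corresponding to $w=1$ lie in the disc $|x|<r$, which is contained in $W=\{\ell<H(r)\}$. Thus $b$ and $x'$ can be joined in $U$, and also in $W$. The open sets $U$ and $W$ cover the plane, and $H_1(\mathbb C)=0$. By the Mayer–Vietoris sequence, the two points can be joined in $U\cap W$. We complete this path by the segment from $w=1$ to $w=0$. ∎

Let $\Gamma$ be the discrete group of all maps $x\mapsto\pm x+c$ that preserve $V$, and let $\Gamma_0$ be its subgroup of translations. Let $\pi:\mathbb C\to Y=\mathbb C/\Gamma$ be the quotient map. It is ramified only at critical points or poles of $V$, and $V$ descends to $Y$.

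If $\Gamma_0$ is a lattice, $Y$ is compact. Otherwise $Y$ has one of the global coordinates
$$x,\qquad (x-x_0)^2,\qquad \cosh\kappa(x-x_0),\qquad e^{\kappa x}.$$
Its compactification $\bar Y$ is then a sphere, with one puncture in the first three cases and two in the last. The quadratic differential $dx^2$ is meromorphic on $\bar Y$. When there are two punctures, it has a double pole at each.

**Step 1. If $z\in Z$ and $v(z)=0$, then $x_\pm(z)\in\Gamma\cdot0$.**

Join $z_0$ to $z$ through $Z'$, with $|v|$ decreasing near the end. Apply the Proposition to initial portions of this path, and then Lemma 2.

**Step 2. If $z\in Z'$ and $x_+(z)\in\Gamma D$, then $x_-(z)\in\Gamma D$.**

Let $x_+(z)\in gD$ with $g\in\Gamma$, and let $U$ be the component of $\{|V|<\varepsilon\}$ containing $x_-(z)$. The map $V$ is an unramified covering from $gD\setminus\{g(0)\}$ onto the punctured disc. Hence every path in $U$ that starts at $x_-(z)$ and avoids zeros and critical points lifts to $Z'$, with $x_+$ remaining in $gD$.

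If $U$ contains a zero of $V$, lift a path leading to it. By Step 1 this zero lies in $\Gamma\cdot0$, so $U\subset\Gamma D$.

If $U$ contains no zero, lift the paths of Lemma 5, slightly perturbed to avoid critical points, and precede them by a fixed path in $Z'$ from $z_0$ to $z$. Then $x_+(z_j)\to g(0)$, while $x_-(z_j)$ is wide and does not converge to a zero. This contradicts the Proposition.

**Step 3. There is an automorphism $\sigma$ of $\bar Y$ with $\sigma^2=1$ and $\pi x_-=\sigma(\pi x_+)$ on $Z$.**

Write $y_\pm=\pi x_\pm$. If $y_+\equiv y_-$, take $\sigma=1$.

Otherwise we use Gross's star theorem [17, Chapter XI]: a regular branch of the inverse of a function meromorphic in $\mathbb C$ can be continued along almost every ray from its centre. By choosing the sides of a polygonal line successively, we can therefore continue finitely many inverse branches simultaneously, with one of them following a prescribed path of regular points as closely as we wish.

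Let $z_1,z_2\in Z'$ have the same $y_+$. Regard $x_\pm$ near these two points as four branches of $V^{-1}$. The two germs $y_+(v)$ coincide. Continue all four branches until $y_+\in\pi(D)$, and stop at a point where both values of $y_-$ differ from $y_+$. By Step 2 these values lie in $\pi(D)$, where each fibre of $V$ has at most two points. So the two germs $y_-(v)$ coincide there, and hence they coincided initially.

By continuity and openness, $y_-=\sigma(y_+)$ on all of $Z$, where $\sigma$ is holomorphic on the open set $\Omega=y_+(Z)$. By the symmetry of $Z$, the map $\sigma$ is an involution of $\Omega$. Its graph is closed in $Y\times Y$, since the preimage of the graph in $\mathbb C^2$ is a union of irreducible components of an analytic curve. If $Y$ is compact, this gives $\Omega=Y$.

If $Y$ is not compact, let $h$ be a rational function on $\bar Y$ whose poles are exactly the punctures. At a boundary point of $\Omega$ in $Y$, closedness of the graph gives $h\circ\sigma\to\infty$. Near that point, $1/(h\circ\sigma)$, extended by zero outside $\Omega$, is continuous and is holomorphic where it is nonzero. By Radó's theorem it is holomorphic. Thus $Y\setminus\Omega$ is discrete. An injective holomorphic map has no isolated essential singularity, so $\sigma$ extends first over $Y$ and then over $\bar Y$. This proves Step 3.

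Note that $V\circ\sigma=V$. Moreover, any path in $\mathbb C$ that starts at $x_+(z_0)$ and avoids a certain closed countable set is of the form $x_+\circ\lambda$, with $\lambda$ a path in $Z'$ starting at $z_0$. The excluded points $x$ are those for which $\pi(x)$ or $\sigma\pi(x)$ is a puncture or the image of a zero, pole or critical point of $V$. All paths below are perturbed to avoid them.

**Step 4. We have $\{|V|<\varepsilon\}=\Gamma D$. Moreover $V=f^2$, where $f$ is meromorphic in $\mathbb C$ and $f'(p)=f'(0)$ at every zero $p$.**

Let $p$ be a zero of $V$. Take any path from $x_+(z_0)$ to $p$, with $|V|$ decreasing near the end, and lift its initial portions to $Z'$. If $\sigma\pi(p)\in Y$, then $x_-(z_j)$ converges to a zero of $V$. If $\sigma\pi(p)$ is a puncture, then $V=V\circ\sigma$ is holomorphic there and vanishes, so $x_-(z_j)$ is wide by the examples of section 3.

The Proposition applies in either case. Together with Lemma 2, it shows that
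$$\sigma\pi(p)\in Y,\qquad p\in\Gamma\cdot0,\tag{4.2}$$
and that the continuation of $s$ along the path has derivative $s'(0)$ at $p$. Since the path was arbitrary, $s$ extends to a single-valued meromorphic function $f$ with the stated property.

It remains to exclude a component $U$ without zeros. Take $x_j$ and the paths from Lemma 5, precede the paths by a fixed one from $x_+(z_0)$, and lift them to $Z'$. For large $j$, the connected sets $x_j+\delta_j\varphi_j(\{|w|<8\})$ lie in $U$, and $V\to0$ uniformly on them. Since $U$ contains no zero, their images leave every compact subset of $Y$. Along a subsequence they therefore converge to a puncture $y_*$.

The point $\sigma(y_*)$ is also a puncture, because otherwise it would be the image of a zero violating (4.2). The poles of $dx^2$ at $y_*$ and $\sigma(y_*)$ have the same order. Hence
$$(dx_-/dx_+)^2=\sigma^*(dx^2)/dx^2$$
has a finite nonzero limit at $y_*$. Along a further subsequence, $x_-(z_j)$ is then wide as well. This contradicts the Proposition and completes Step 4.

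**Step 5. Determination of $f$.**

Let $g(x)=\pm x+c$ belong to $\Gamma$. Then $f\circ g$ equals $f$ or $-f$. Differentiating at $0$ and using Step 4, we find that $f$ is invariant under the translations in $\Gamma$ and changes sign under the reflections.

Thus $f$ descends to $\mathbb C/\Gamma_0$. The orbit $\Gamma\cdot0$ has $d=1$ or $d=2$ points in this quotient. By Step 4, $f$ takes every sufficiently small value exactly $d$ times there. By Picard's theorem, $f$ extends to a meromorphic function of degree $d$ on the compactification of $\mathbb C/\Gamma_0$. It has no zeros at the added points.

If $d=1$, the quotient is not a torus, and $f$ is a Möbius function of $x$ or of $e^{\kappa x}$. These are the functions (1.2).

If $d=2$, then $\Gamma$ contains a reflection, with centre $x_0$ say, and no reflection in $\Gamma$ fixes a zero. Since $f$ is odd about every centre of reflection, it has a pole at each point of $x_0+\frac12\Gamma_0$. There are three cases.

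- If $\Gamma_0$ is a lattice, $f$ has at least four poles on the torus, which is impossible for degree two.
- If $\Gamma_0=(i\pi/\kappa)\mathbb Z$, there are two such poles. They are simple, and there are no others. As $f$ is odd in $y=x-x_0$, we get $f=A\tanh\kappa y+B\coth\kappa y$.
- If $\Gamma_0$ is trivial, $f$ is an odd rational function of $y$ of degree two, with a pole at $0$ and no zero at $\infty$. Hence $f=Ay+B/y$.

These are the functions (1.3). Condition 2 therefore implies condition 3, and the Theorem is proved. ∎

## 5 Concluding remarks

Among meromorphic potentials, convergence of the Dunham expansion singles out the two families related through $so(2,2)$ in [3], together with their limits. The only entire potentials among them are the harmonic and Morse potentials. Condition 2 holds trivially when the corrections $a_k$, $k\ge1$, do not depend on $E$. Hence Barclay's potentials are also the only meromorphic ones with energy-independent corrections.

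The Theorem also constrains the true spectrum. Suppose that $V$ is real and free of poles on an open interval containing $0$, is positive there except at $0$, and has positive lower limits at both ends. Let $E_n(\hbar)$ be the eigenvalues of the Friedrichs realization on this interval.

**Corollary 1.** *Suppose that a function $R\not\equiv0$, holomorphic near the origin of $\mathbb C^3$, satisfies*
$$R\big(E_n(\hbar),\hbar(n+\tfrac12),\hbar\big)=0$$
*for each $n$ and all sufficiently small $\hbar>0$. Then $V=f^2$ with $f$ as in (1.2) or (1.3). In particular, this holds if the levels obey any nontrivial polynomial relation between $E_n$, $n$ and $\hbar$.*

*Proof.* For fixed $n$, the series (1.1) is the asymptotic expansion of $E_n(\hbar)$. This is the usual harmonic approximation to all orders [18]; the transformation (A.2) below turns Hermite functions into the required quasimodes. Every homogeneous component of the formal series $R(F(J,\hbar),J,\hbar)$ thus vanishes on infinitely many lines, so the series is zero. A formal root of a nonzero analytic equation in one unknown is isolated in the formal topology, and it therefore converges by Artin's approximation theorem [19]. The Theorem applies. ∎

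In the rovibrational expansion, one adds a centrifugal term $L/r^2$ and keeps the squared angular momentum $L$ fixed as $\hbar\to0$.

**Corollary 2.** *Let $V(r)$ be meromorphic and $L\ne0$. Suppose that $V$ and $V+L/r^2$ each have a nondegenerate critical point with a convergent Dunham expansion. Then*
$$V=c_0+c_1r^2+c_2r^{-2}\qquad\text{or}\qquad V=c_0+c_1r^{-1}+c_2r^{-2}.$$

*Proof.* Up to additive constants, both potentials appear in the Theorem. Their difference is rational, so they are either both rational or both periodic. In the periodic case, a product of two difference operators would annihilate $r^{-2}$, which is impossible. In the rational case, one of the two has a pole at $r=0$ and hence has one of the stated forms. So does the other. ∎

In particular, the expansions of the rotating Morse and generalized Morse oscillators diverge in every nondegenerate well, for every $L\ne0$.

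Three questions lie outside these results. First, we have taken $V$ independent of $\hbar$. General Natanzon potentials and rational Darboux extensions are solvable only when their $\hbar$-dependent terms are retained, so they are not covered. Second, the Theorem concerns convergence in the two variables $J$ and $\hbar$, and says nothing about the perturbation series of one fixed level. Third, meromorphy was used in section 4 to continue the turning points globally. We expect the same list to be complete for potentials that are merely analytic near the minimum, but we have not proved this.

## Appendix. Factorial bounds and reduction to the Weber equation

**Proof of Lemma 1.** Let $S=\sum\hbar^nS_n$ solve $S^2+\hbar S'=Q$. Then $P_k=S_{2k}$ and
$$2S_0S_n=-S_{n-1}'-\sum_{i=1}^{n-1}S_iS_{n-i}.$$
Let $\Delta(x)$ be the distance to the boundary of the disc, and put $c_n=\sup\Delta^n|S_n|/n!$. Cauchy's inequality on a disc of radius $\Delta/n$ gives
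$$2\sqrt m\,c_n\le e\,c_{n-1}+\sum_{i=1}^{n-1}c_ic_{n-i}.$$
The $c_n$ with $n\ge1$ are therefore majorized by the Taylor coefficients of the analytic solution $T=O(z)$ of $2\sqrt m\,T=ez(\sqrt M+T)+T^2$. ∎

**Proof of Lemma 4.** We use the transformation to the Weber equation of Aoki, Kawai and Takei [11], and include a short construction of the formal version that we need.

Put $V_\tau(x)=\tau^{-2}V(\tau x)$ and $Q=V_\tau-E$, with $\tau$ near $[0,1]$. For any holomorphic $g(x,E,\tau)$, the equation
$$2Qh'+Q'h=g+c\tag{A.1}$$
has a solution $h(x,E,\tau)$, $c(E,\tau)$ that is holomorphic near $x=E=0$.

To see this, work near a small circle about $0$. For small $E$, the function $\sqrt Q$ is single-valued there and $\oint Q^{-1/2}dx\ne0$. Determine $c$ by $\oint(g+c)Q^{-1/2}dx=0$, put
$$h=\tfrac12Q^{-1/2}\int(g+c)Q^{-1/2}dx,$$
and fix the constant of integration by $\oint h\,dx=0$. For $E\ne0$, the choice of $c$ ensures that the primitive vanishing at one turning point also vanishes at the other. That primitive gives a solution holomorphic inside the circle, which must coincide with $h$. Cauchy's formula extends it to $E=0$.

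Take $g=-\partial_\tau V_\tau=O(x^3)$. By (A.1), the vector field $\partial_\tau+c\,\partial_E+h\,\partial_x$ preserves the family of quadratic differentials $Q\,dx^2$. The orders $x^0$ and $x^1$ of (A.1) show that $c=h=0$ at $x=E=0$. The flow from $\tau=1$ to $\tau=0$ is thus defined near the origin. Since $V_0=s'(0)^2x^2$, a linear rescaling yields a coordinate $t_0(x,E)$ and a function $\tilde a_0(E)$ with
$$V-E=t_0'^2\,(t_0^2/4-\tilde a_0),\qquad t_0t_0'/2=s\quad\text{at }E=0.$$

We next solve
$$V-E=t'^2\Big(\frac{t^2}4-\tilde a\Big)-\frac{\hbar^2}2\{t,x\},\qquad t=\sum_k\hbar^{2k}t_k(x,E),\quad\tilde a=\sum_k\hbar^{2k}\tilde a_k(E),\tag{A.2}$$
where $\{t,x\}$ is the Schwarzian derivative. In the coordinate $t_0$, each order is an equation of the form (A.1) for $t_k$ and $\tilde a_k$. All coefficients are therefore holomorphic near the origin.

Let $P^W(t,\tilde a)$ be the series (2.1) for $q=t^2/4-\tilde a$. The chain rule for the Schwarzian gives $P=t'P^W(t,\tilde a)$. Integrating around the circle, we find $\tilde a=a$.

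For the Weber equation,
$$\int_{2\sqrt a}^tP_0^W\,dt=\frac t2\sqrt q-a\log\Big(\frac t2+\sqrt q\Big)+\frac a2\log a,\qquad\int_{2\sqrt a}^\infty P_k^W\,dt=\frac{\beta_k}2\,a^{1-2k}\quad(k\ge1).$$
The second identity is the formula for the Voros coefficient of the Weber equation, known as Sato's conjecture; see [12] for a proof. For fixed $t\ne0$ and $k\geq1$, the integrals $\int_t^\infty P_k^W\,dt$ are holomorphic at $a=0$. The substitution (A.2) preserves the expansion of a primitive in half-odd powers at a turning point. This proves (3.3) for one path and small $b$, with each $R_k$ holomorphic near $E=0$.

Changing the path or the initial turning point adds an integer multiple of $\pi i\,a$. Changing $b$ adds terms that are holomorphic near $E=0$. Finally, both the integral and $G(a)$ can be continued, coefficient by coefficient, along every path in $0<|E|<|V(b)|$. Each $R_k$ is therefore holomorphic throughout the disc $|E|<|V(b)|$. ∎

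## References

[1] J. L. Dunham, Phys. Rev. **41** (1932) 713, 721.

[2] Z. H. Deng and Y. P. Fan, Shandong Univ. J. **7** (1957) 162.

[3] A. Del Sol Mesa, C. Quesne and Yu. F. Smirnov, *Generalized Morse potential: symmetry and satellite potentials*, J. Phys. A **31** (1998) 321.

[4] L. Infeld and T. E. Hull, Rev. Mod. Phys. **23** (1951) 21.

[5] C. M. Bender, K. Olaussen and P. S. Wang, Phys. Rev. D **16** (1977) 1740.

[6] D. T. Barclay, *Convergent WKB series*, Phys. Lett. A **185** (1994) 169; hep-th/9311169.

[7] C. M. Bender and T. T. Wu, Phys. Rev. **184** (1969) 1231; R. Balian, G. Parisi and A. Voros, in *Feynman Path Integrals* (Springer, 1979), p. 337.

[8] A. Voros, Ann. Inst. H. Poincaré A **39** (1983) 211; E. Delabaere, H. Dillinger and F. Pham, J. Math. Phys. **38** (1997) 6126.

[9] A. Duraffour, *Analytic microlocal Bohr–Sommerfeld expansions*, arXiv:2501.06046.

[10] N. Nikolaev, *Geometry and resurgence of WKB solutions of Schrödinger equations*, arXiv:2410.17224.

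[11] T. Aoki, T. Kawai and Y. Takei, *The Bender–Wu analysis and the Voros theory. II*, Adv. Stud. Pure Math. **54** (2009) 19.

[12] Y. Takei, RIMS Kôkyûroku Bessatsu **B10** (2008) 205.

[13] Y. Colin de Verdière and V. Guillemin, *A semi-classical inverse problem I: Taylor expansions*, arXiv:0802.1605; Y. Colin de Verdière, *A semi-classical inverse problem II: reconstruction of the potential*, in *Geometric Aspects of Analysis and Mechanics* (Birkhäuser, 2011).

[14] W. Bergweiler, P. J. Rippon and G. M. Stallard, *Dynamics of meromorphic functions with direct or logarithmic singularities*, Proc. London Math. Soc. **97** (2008) 368; arXiv:0704.2712.

[15] A. Dersy and M. D. Schwartz, *The double well done doubly-well*, arXiv:2606.05282.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

[17] R. Nevanlinna, *Analytic Functions* (Springer, 1970).

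[18] B. Simon, Ann. Inst. H. Poincaré A **38** (1983) 295.

[19] M. Artin, Invent. Math. **5** (1968) 277.
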